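# A Short Proof of the Graph-Theoretic Feasibility Conditions for the 3-Unicast Interference Alignment Scheme

Claude

*Autonomous unpublished manuscript*

**Abstract.** Interference alignment lets each of three unicast sessions approach rate one half while the interior of the network performs only random linear coding. Han, Wang, and Shroff characterized, in terms of small edge cuts, the directed acyclic networks on which this scheme is feasible. Meng et al. obtained a similar characterization independently. We give a short, self-contained proof of the full characterization, for every symbol extension parameter and over every field. The main step looks at a single edge, the first one that affects the alignment ratio, and shows that a rational relation among the relevant channel gains must be linear.

**Index Terms:** Asymptotic network alignment, edge cuts, intersession network coding, 3-unicast networks.

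## I. Introduction

For a single multicast session, the algebraic conditions for a linear network code to exist reduce to min-cut conditions [6]. Such reductions are rare when several sessions interfere. One is known for the 3-unicast Asymptotic Network Alignment (ANA) scheme of [2], [10], which carries the wireless alignment method of [1] over to networks. The scheme works when certain lists of polynomials are linearly independent. These lists grow with a parameter $n$, and their independence depends on the topology.

Han, Wang, and Shroff [5, Propositions 4 and 5], continuing [4], proved that three graph-theoretic conditions decide the independence of each list. Their proof is assembled from seventy labeled implications, several of which construct subgraphs from as many as eleven paths.

The closest other work, and the simplest earlier proof we know, is that of Meng et al. [7], [8], over fields of characteristic two. It has three stages:

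1. A linearization property is proved by constructing a subgraph, and a square-term property by switching paths.
2. Degree counting reduces the possible relations to fractional linear ones and then to four per session. One of the four is removed using a result of [4].
3. The remaining relations are interpreted in the graph.

The paper [7] also treats general precoders and optimal rates, which are outside our scope.

This work gives a simpler proof of the theorem of [5]. It constructs no subgraphs, uses no disjoint-path or max-flow theorem, and has no list of candidate relations to eliminate. The contributions are:

- We show directly that every rational relation is linear (Lemmas 4 and 5). Three functions turn out to have degree at most one in the same variable, so they are linearly dependent.
- We derive all three graph-theoretic conditions from the denominator of one fraction (Lemmas 1 and 2).

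Several ingredients come from earlier work. Propositions 1 and 2 below are Propositions 1 and 3 of [5], and are proved again here. Our proof of Proposition 2 uses the standard fact that factors of a multilinear polynomial have disjoint variables, as is done for Kirchhoff polynomials in [9]. The linear form of the exceptional relations and the idea of examining one variable at a time are from [8]. The two extreme cut edges in Lemma 1 also appear in [5], [7].

Section II describes the model and the scheme. Section III states two general properties of channel gains. Section IV proves the characterization, and Section V concludes.

## II. The Precoding-Based Model

### A. System Model and Graph-Theoretic Definitions

A *3-unicast ANA network* is a finite directed acyclic graph $G$ with distinct sources $s_1,s_2,s_3$ and destinations $d_1,d_2,d_3$, in which every source reaches every destination. The only edge at $s_i$ is an outgoing edge $e_{s_i}$, and the only edge at $d_j$ is an incoming edge $e_{d_j}$.

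We regard a path as a sequence of edges. Write $e\preceq f$ if some path starts with $e$ and ends with $f$, and $e\prec f$ if also $e\ne f$. For an edge set $E'$, $\mathsf{upstr}(E')$ is the set of its $\preceq$-minimal elements. For node sets $U$ and $W$, $\mathsf{EC}(U;W)$ is the least number of edges meeting every path from $U$ to $W$.

For $e\preceq f$, let $C(e,f)$ be the set of edges that lie on all paths from $e$ to $f$. It contains $e$ and $f$ and is totally ordered by $\preceq$. Thus $C_{ij}=C(e_{s_i},e_{d_j})$ is the set of 1-edge cuts between $s_i$ and $d_j$.

### B. The Algebraic Framework

Let $\mathbb F$ be any field. To each pair of edges with $\mathsf{head}(e)=\mathsf{tail}(f)$ attach an indeterminate $x_{ef}$, called a *kernel leaving $e$*. Let $\mathbf x$ be the collection of all kernels.

The monomial of a path is the product of the kernels along it. It determines the path whenever the path has at least two edges. The *channel gain* $m_{e;f}$ is the sum of the monomials of all paths from $e$ to $f$, with $m_{e;e}=1$. It has degree at most one in each kernel. We abbreviate
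$$m_{i;e}=m_{e_{s_i};e},\qquad m_{e;j}=m_{e;e_{d_j}},\qquad m_{ij}=m_{e_{s_i};e_{d_j}}\neq0 .$$

If $c\in C(e,f)$, the paths from $e$ to $f$ are exactly the concatenations of a path from $e$ to $c$ with a path from $c$ to $f$. Hence
$$m_{e;f}=m_{e;c}\,m_{c;f},\qquad C(e,f)=C(e,c)\cup C(c,f). \tag{1}$$

We write $g\equiv h$ if $g$ is a nonzero constant multiple of $h$. For a kernel $x$, let $K_x$ be the field of rational functions over $\mathbb F$ in the other kernels. A rational function *depends on $x$* if it is not in $K_x$. Such a function is transcendental over $K_x$, and therefore over $\mathbb F$.

### C. The 3-Unicast ANA Scheme

Put $L=m_{13}m_{32}m_{21}$ and $R=m_{12}m_{23}m_{31}$, and fix $n\ge1$. The scheme uses $2n+1$ time slots with independent kernels $\mathbf x^{(1)},\dots,\mathbf x^{(2n+1)}$. In slot $t$, source $s_i$ precodes with the row $\mathbf v_i(\mathbf x^{(t)})$, where
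$$\begin{aligned}
\mathbf v_1&=m_{23}m_{32}\,[R^n,\ R^{n-1}L,\ \dots,\ L^n],\\
\mathbf v_2&=m_{13}m_{32}\,[R^n,\ R^{n-1}L,\ \dots,\ RL^{n-1}],\\
\mathbf v_3&=m_{12}m_{23}\,[R^{n-1}L,\ \dots,\ L^n].
\end{aligned}$$

The interference is always aligned: $m_{21}\mathbf v_2=m_{31}\mathbf v_3$, while $m_{32}\mathbf v_3$ and $m_{23}\mathbf v_2$ are sublists of $m_{12}\mathbf v_1$ and $m_{13}\mathbf v_1$, respectively. The signal and interference at the destinations are thus described by the lists
$$\mathbf h_1^{(n)}=[m_{11}\mathbf v_1,\ m_{21}\mathbf v_2],\quad
\mathbf h_2^{(n)}=[m_{22}\mathbf v_2,\ m_{12}\mathbf v_1],\quad
\mathbf h_3^{(n)}=[m_{33}\mathbf v_3,\ m_{13}\mathbf v_1].$$

The scheme is *feasible* if, for each $i$, the square matrix with rows $\mathbf h_i^{(n)}(\mathbf x^{(t)})$ has a nonzero determinant polynomial. Random kernels from a large finite field then make these matrices invertible with probability close to one. This gives the rates $\left(\frac{n+1}{2n+1},\frac n{2n+1},\frac n{2n+1}\right)$.

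Relabeling the sessions $(1,2,3)$ as $(2,1,3)$ in $\mathbf h_2^{(n)}$, or as $(2,3,1)$ in $\mathbf h_3^{(n)}$, gives, up to order, the list
$$\mathbf k_1^{(n)}=\big[\,m_{11}m_{23}m_{31}R^{n-i}L^i\ \ (1\le i\le n),\quad m_{21}m_{13}m_{31}R^{n-j}L^j\ \ (0\le j\le n)\,\big].$$
It is therefore enough to study $\mathbf h_1^{(n)}$ and $\mathbf k_1^{(n)}$.

## III. Properties of the Channel Gains

Both propositions of this section are proved in Appendix A.

### A. From Determinants to Linear Independence

**Proposition 1.** Let $\mathbf h$ be a list of $N$ polynomials. The matrix with rows $\mathbf h(\mathbf x^{(1)}),\dots,\mathbf h(\mathbf x^{(N)})$ has nonzero determinant if and only if $\mathbf h$ is linearly independent over $\mathbb F$.

### B. The Factorization Property

If $e\prec f$ and $C(e,f)=\{e,f\}$, we call $m_{e;f}$ a *block* that *starts* at $e$ and *ends* at $f$.

**Proposition 2.** Every block is irreducible in $\mathbb F[\mathbf x]$.

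Any monomial of a block determines its start and end, so different blocks are not proportional. By (1), $m_{ij}$ is the product of the blocks between consecutive edges of $C_{ij}$. By Proposition 2, this is its prime factorization.

## IV. Analysis of the 3-Unicast ANA Scheme

### A. Graph-Theoretic Notation and Its Properties

For $\{i,j,k\}=\{1,2,3\}$, define
$$S_i=C_{ij}\cap C_{ik},\qquad D_i=C_{ji}\cap C_{ki}.$$
By (1), the part of $C_{ij}$ up to a given edge does not depend on $j$, and the part from a given edge onward does not depend on $i$. Hence, for $i\neq j$, $S_i$ is a nonempty initial segment of $C_{ij}$ and $D_j$ is a nonempty final segment. Put
$$X=S_2\cap D_3=C_{13}\cap C_{21}\cap C_{23},\qquad Y=S_3\cap D_2=C_{12}\cap C_{31}\cap C_{32}.$$

The three topological conditions of [5] are:

- **(T0)** For all $i\ne j$, $S_i\cap S_j=\emptyset$ or $D_i\cap D_j=\emptyset$.
- **(T1)** $\mathsf{EC}(\{s_1,s_2\};\{d_1,d_3\})\ge2$ and $\mathsf{EC}(\{s_1,s_3\};\{d_1,d_2\})\ge2$.
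- **(T2)** Some $s_1$-to-$d_1$ path avoids $\mathsf{upstr}(X\cup Y)$.

By the definition of a cut, (T1) says exactly that $X\cap C_{11}=Y\cap C_{11}=\emptyset$.

*Remark:* In [5], $e_{s_i}$ is removed from $S_i$ and $e_{d_i}$ from $D_i$. This changes none of the conditions, because $e_{s_i}$ lies on no path from another source and $e_{d_i}$ on no path to another destination.

The whole proof concerns the fractions
$$A=\frac{m_{13}m_{21}}{m_{23}},\qquad B=\frac{m_{12}m_{31}}{m_{32}},\qquad \eta=\frac AB=\frac LR .$$
Exchanging the labels 2 and 3 exchanges $A$ with $B$ and $X$ with $Y$. The next two lemmas are proved in Appendix B.

**Lemma 1.**

(a) If $e\in X$, then $A$ is the sum of the monomials of the $s_1$-to-$d_1$ paths through $e$.

(b) If $X=\emptyset$, then the denominator of $A$ in lowest terms is $m_{u;v}$ for some $u\in S_2$ and $v\in D_3$ with $u\prec v$.

The same statements hold for $B$ and $Y$, with 2 and 3 exchanged.

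**Lemma 2.** Suppose that (T0) holds and that $aA+bB$ is a polynomial, possibly zero, for some nonzero $a,b\in\mathbb F$. Then $X$ and $Y$ are both nonempty.

### B. The Graph-Theoretic Characterization of the Linear Relations

**Proposition 3** ([5, Proposition 4]). We have $L\equiv R$, or equivalently $A\equiv B$, if and only if (T0) fails.

*Proof of "⇐".* Permuting the sessions fixes or exchanges $L$ and $R$. So we may assume that there are edges $e\in S_2\cap S_3$ and $f\in D_2\cap D_3$. They are comparable, since both lie in $C_{23}$. Put $\mu=m_{e;f}$ if $e\preceq f$, and $\mu=1/m_{f;e}$ otherwise. In both cases (1) gives
$$m_{13}=m_{1;f}m_{f;3},\qquad m_{21}=m_{2;e}m_{e;1},\qquad m_{23}=\mu\,m_{2;e}m_{f;3}.$$
Hence $A=m_{1;f}m_{e;1}/\mu$. Exchanging 2 and 3 gives the same value for $B$.

*Proof of "⇒".* Suppose that $A\equiv B$ and that (T0) holds. Lemma 2 gives edges $e\in X$ and $f\in Y$. By Lemma 1(a), they lie on the same nonempty set of $s_1$-to-$d_1$ paths. They are therefore comparable, and by symmetry we may take $e\preceq f$.

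Every $s_1$-to-$d_2$ path uses $f$. Its part up to $f$ extends to an $s_1$-to-$d_1$ path, so that part contains $e$. Thus $e\in C_{12}\cap X\subseteq S_1\cap S_2$.

Every $s_2$-to-$d_1$ path uses $e$. Its part from $e$ onward extends backward to an $s_1$-to-$d_1$ path, so that part contains $f$. Thus $f\in C_{21}\cap Y\subseteq D_1\cap D_2$, contradicting (T0). ∎

**Lemma 3.**

(a) Condition (T1) fails if and only if $m_{11}\equiv A$ or $m_{11}\equiv B$.

(b) Under (T0) and (T1), the following are equivalent: (i) (T2) fails; (ii) $m_{11}=A+B$; (iii) $m_{11}=aA+bB$ for some $a,b\in\mathbb F$.

*Proof.* (a) If $X$ meets $C_{11}$, then $A=m_{11}$ by Lemma 1(a). Conversely, if $A\equiv m_{11}$, then $X\ne\emptyset$ by Lemma 1(b), and $X\subseteq C_{11}$ by Lemma 1(a). The same holds for $B$ and $Y$.

(b) Assume (i). The set $\mathsf{upstr}(X\cup Y)$ has at most one edge from each of the chains $X$ and $Y$. By (T1), no single such edge separates $s_1$ from $d_1$. The set therefore consists of two incomparable edges $e\in X$ and $f\in Y$, and each $s_1$-to-$d_1$ path uses exactly one of them. Lemma 1(a) gives (ii), which implies (iii).

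Assume (iii). By (a), $ab\ne0$. By Lemma 2, $X$ and $Y$ are nonempty. Let $e$ and $f$ be their first edges. Comparing coefficients by Lemma 1(a), every $s_1$-to-$d_1$ path $P$ satisfies
$$a\,\mathbf 1[e\in P]+b\,\mathbf 1[f\in P]=1 .$$
By (T1), some such path avoids $e$, so $b=1$. Likewise $a=1$. Each such path thus uses exactly one of $e$ and $f$. Both edges are reachable from $s_1$ and reach $d_1$, so they must be incomparable. Hence $\mathsf{upstr}(X\cup Y)=\{e,f\}$, and (i) follows. ∎

### C. The Graph-Theoretic Feasibility Conditions

We now come to the main theorem.

**Proposition 4** ([5, Proposition 5]). For every 3-unicast ANA network and every field $\mathbb F$:

- **(H1)** $\mathbf h_1^{(1)}$ is linearly independent if and only if (T0) and (T1) hold.
- **(H2)** For each $n\ge2$, $\mathbf h_1^{(n)}$ is linearly independent if and only if (T0), (T1), and (T2) hold.
- **(K)** For each $n\ge1$, $\mathbf k_1^{(n)}$ is linearly independent if and only if (T0), (T1), and (T2) hold.

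Section IV-B describes all linear relations among $m_{11}$, $A$, and $B$. The next two lemmas show that these are the only obstructions. Put
$$p_A=\frac{m_{11}}A=\frac{m_{11}m_{23}}{m_{13}m_{21}},\qquad p_B=\frac{m_{11}}B=\eta\,p_A .$$

**Lemma 4 (First-Edge Property).** Order the edges linearly, consistently with $\prec$. Suppose that $p_A$ depends on a kernel $x$ leaving $e$, and on no kernel leaving an earlier edge.

(a) If $e\notin C_{11}$, then $e\in S_2$.

(b) If $e\in C_{11}$, then $A$ is a polynomial in $x$ over $K_x$ of degree at most one.

The same holds with $p_B$, $S_3$, $B$ in place of $p_A$, $S_2$, $A$.

*Proof.* Factor the four gains in $p_A$ into blocks and cancel. By Proposition 2 the result is in lowest terms, so $p_A$ depends on exactly the kernels of the surviving blocks. A block contains a kernel leaving its start, so no surviving block starts earlier than $e$. It follows that no surviving block ends at $e$. It also follows that the surviving blocks containing $x$, of which there is at least one, all start at $e$.

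Let $c_{ij}=1$ if $e\in C_{ij}$, and $c_{ij}=0$ otherwise. If $e$ is not a source edge, then $m_{ij}$ has exactly $c_{ij}$ blocks ending at $e$. These all cancel, so
$$c_{11}+c_{23}=c_{13}+c_{21}. \tag{2}$$
If $e$ is a source edge, then $c_{ij}$ does not depend on $j$, and (2) holds again.

Since a kernel leaves $e$, it is not a destination edge, and $m_{ij}$ has exactly $c_{ij}$ blocks starting at $e$. By (1), such a block is the first block $\ell_j$ of $m_{e;j}$, whatever $i$ is. (Put $\ell_j=1$ if $e$ does not reach $d_j$.) By (2), the blocks starting at $e$ contribute to $p_A$ the factor
$$\ell_1^{\,c_{11}-c_{21}}\,\ell_3^{\,c_{23}-c_{13}}=(\ell_1/\ell_3)^{\varepsilon},\qquad \varepsilon=c_{11}-c_{21}=c_{13}-c_{23}.$$
One of these blocks survives, so $\varepsilon\neq0$. The remaining factor of $p_A$ lies in $K_x$.

If $c_{11}=0$, then $\varepsilon=-1$. This forces $c_{21}=c_{23}=1$, which proves (a).

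If $c_{11}=1$, then $\varepsilon=1$. Also $m_{11}/\ell_1\in K_x$, since no other block of $m_{11}$ contains a kernel leaving $e$. Hence $A=m_{11}/p_A$ is $\ell_3$ times an element of $K_x$, which proves (b). Exchanging 2 and 3 gives the statement for $p_B$. ∎

**Lemma 5.** If (T0) and (T1) hold and $p_B\in\mathbb F(\eta)$, then $m_{11}=aA+bB$ for some $a,b\in\mathbb F$.

*Proof.* By Proposition 3 and Lemma 3(a), the hypotheses say that $\eta$, $p_A$, and $p_B$ are nonconstant elements of $\mathbb F(\eta)$.

Reversing all edges and exchanging each $s_i$ with $d_i$ replaces $m_{ij}$ by $m_{ji}$. This exchanges $A$ with $B$ and $S_i$ with $D_i$, and preserves both the hypotheses and the conclusion. By (T0), we may therefore assume that $S_2\cap S_3=\emptyset$.

A nonconstant $r=g(\eta)/h(\eta)$, with $g,h\in\mathbb F[T]$, depends on the same kernels as $\eta$. Indeed, $\eta\in K_x$ implies $r\in K_x$. Conversely, if $r\in K_x$, then $\eta$ is a root of the nonzero polynomial $g-rh\in K_x[T]$, so $\eta\in K_x$.

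Lemma 4 thus applies to $p_A$ and $p_B$ with the same edge $e$ and the same kernel $x$. Part (a) and $S_2\cap S_3=\emptyset$ give $e\in C_{11}$. By part (b), $A$ and $B$ lie in the two-dimensional $K_x$-space $K_x+K_x\,x$. They form a basis of it, because $A/B=\eta\notin K_x$. This space also contains $m_{11}$, so
$$m_{11}=aA+bB\qquad\text{for some }a,b\in K_x .$$

Finally, write $p_B=g(\eta)/h(\eta)$ with $g,h\in\mathbb F[T]$. Then $g(\eta)=(a\eta+b)h(\eta)$. Since $\eta$ is transcendental over $K_x$, we get $g(T)=(aT+b)h(T)$. Dividing $g$ by $h$ in $\mathbb F[T]$ shows that $a,b\in\mathbb F$. ∎

*Proof of Proposition 4.* Divide $\mathbf h_1^{(n)}$ by $R^{n+1}$ and $\mathbf k_1^{(n)}$ by $m_{21}m_{13}m_{31}R^n$. The lists become, respectively,
$$[\,p_B,\ p_B\eta,\ \dots,\ p_B\eta^n,\quad \eta,\ \dots,\ \eta^n\,], \tag{3}$$
$$[\,p_B,\ p_B\eta,\ \dots,\ p_B\eta^{n-1},\quad 1,\ \eta,\ \dots,\ \eta^n\,]. \tag{4}$$

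*Necessity.* If (T0) or (T1) fails, Proposition 3 and Lemma 3(a) give $\eta\equiv1$, $p_B\equiv1$, or $p_B\equiv\eta$. In each case both lists have two proportional entries.

If (T0) and (T1) hold but (T2) fails, Lemma 3(b) gives $p_B=1+\eta$. This is a dependence in (4) for every $n\ge1$. Its multiple $p_B\eta=\eta+\eta^2$ is a dependence in (3) for every $n\ge2$.

*Sufficiency.* Assume (T0) and (T1), and suppose that (3) or (4) is dependent. Then $p_B\,h(\eta)=g(\eta)$ for some $g,h\in\mathbb F[T]$, not both zero. By Proposition 3, $\eta$ is transcendental over $\mathbb F$, so $h(\eta)\ne0$ and $p_B\in\mathbb F(\eta)$. Lemmas 5 and 3(b) now show that (T2) fails and that $p_B=1+\eta$. This proves (H2) and (K).

For (H1), a dependence in (3) with $n=1$ would thus force that list to be $[1+\eta,\ \eta+\eta^2,\ \eta]$. This list is independent, a contradiction. ∎

Propositions 1 and 4, with the relabelings of Section II-C, give the criterion for the whole scheme.

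**Corollary 1.** The 3-unicast ANA scheme with parameter $n\ge2$ is feasible if and only if (T0) holds and, for every ordering $(i,j,k)$ of $\{1,2,3\}$:

1. $\mathsf{EC}(\{s_i,s_j\};\{d_i,d_k\})\ge2$;
2. some $s_i$-to-$d_i$ path avoids $\mathsf{upstr}\big((S_j\cap D_k)\cup(S_k\cap D_j)\big)$.

For $n=1$ the criterion is the same, except that item 2 is not required for $i=1$.

## V. Conclusion and Future Work

The feasibility conditions of the 3-unicast ANA scheme follow from factoring the channel gains at their 1-edge cuts. The first block that survives cancellation forces a rational relation to be linear, and the denominators of $A$ and $B$ then locate the cuts responsible for it. It would be interesting to know whether the first-edge argument extends to more than three sessions, where several alignment ratios appear at once.

## Appendix A: Proofs of Propositions 1 and 2

*Proof of Proposition 1.* A dependence in $\mathbf h=[h_1,\dots,h_N]$ is a dependence among the columns of the matrix.

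For the converse, let $\mathbf h$ be independent and use induction on $N$, the case $N=1$ being clear. Expand the determinant along its first row as $\sum_k h_k(\mathbf x^{(1)})\Delta_k$. The cofactors $\Delta_k$ involve only $\mathbf x^{(2)},\dots,\mathbf x^{(N)}$, and $\Delta_1\ne0$ by induction. View the determinant as a polynomial in those variables. The coefficient of any monomial of $\Delta_1$ is a nontrivial $\mathbb F$-linear combination of the $h_k(\mathbf x^{(1)})$, and so is nonzero. ∎

*Proof of Proposition 2.* Suppose that a block factors as $m_{e;f}=gh$, with $g$ and $h$ nonconstant. Since $m_{e;f}$ has degree at most one in each kernel, $g$ and $h$ share no kernel. Hence any monomial of $g$ times any monomial of $h$ is the monomial of a path from $e$ to $f$. No path contains two kernels leaving the same edge, so all kernels of $m_{e;f}$ leaving a given edge belong to the same factor.

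Say the kernels leaving $e$ belong to $g$. A path from $e$ to $f$ that contains a kernel of $h$ then has consecutive kernels $x_{c'c}$ in $g$ and $x_{cc''}$ in $h$, where $e\prec c\prec f$. Fix a monomial $w$ of $g$ containing $x_{c'c}$.

For every monomial $w'$ of $h$, the path with monomial $ww'$ enters $c$, and so contains a kernel leaving $c$. That kernel belongs to $h$, and therefore occurs in $w'$. Thus every monomial of $gh$ contains a kernel leaving $c$. This gives $c\in C(e,f)$, contradicting $C(e,f)=\{e,f\}$. ∎

## Appendix B: Proofs of Lemmas 1 and 2

*Proof of Lemma 1.* (a) Applying (1) at $e$ to all three gains gives
$$A=\frac{m_{1;e}m_{e;3}\cdot m_{2;e}m_{e;1}}{m_{2;e}m_{e;3}}=m_{1;e}\,m_{e;1},$$
which is the stated sum.

(b) Let $u$ be the last edge of $S_2$ and $v$ the first edge of $D_3$. These sets are disjoint initial and final segments of $C_{23}$, so $u\prec v$. By (1), $m_{23}=m_{2;u}\,m_{u;v}\,m_{v;3}$. The first factor divides $m_{21}$ and the last divides $m_{13}$. Each block of $m_{u;v}$ ends outside $C_{21}$ and starts outside $C_{13}$, so it is a block of neither $m_{21}$ nor $m_{13}$. By Proposition 2, the denominator in lowest terms is $m_{u;v}$. ∎

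*Proof of Lemma 2.* The fractions $aA$ and $-bB$ differ by a polynomial, so their denominators in lowest terms agree up to a constant. Suppose that $X$ or $Y$ is empty. By Lemma 1, this common denominator is nonconstant, so both sets are empty and
$$m_{u;v}\equiv m_{u';v'}\qquad\text{with } u\in S_2,\ v\in D_3,\ u'\in S_3,\ v'\in D_2,\ u\prec v.$$
A monomial determines its path, so $u=u'\in S_2\cap S_3$ and $v=v'\in D_2\cap D_3$. This contradicts (T0). ∎
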